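\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\operatorname{Gram}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{On the controllability of self-consistent quantum transport\\ by a single gate voltage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the control of interacting electrons in a two-dimensional field-effect transistor, described by the Schr\"odinger--Poisson system in a bounded domain. The only input is the gate voltage, a real function of time on which no bound is imposed. We prove that, for a generic shape of the device and a generic gate profile, every $N$-electron state can be steered arbitrarily close to every other state with the same Gram matrix. This holds in any prescribed time and for any strength of the interaction. Until now such a transfer was known only for a coupling constant that is small in terms of the two states and of the tolerance. Controllability in small time is new for the linear device as well.
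\end{abstract}

\section{Introduction and main results}

The active region of a nanoscale transistor holds a handful of electrons between a source, a drain, a gate and the bulk. These electrons respond to the gate voltage, and also to the electric field which they create themselves. The usual mean-field description of the two effects is the Schr\"odinger--Poisson system. We ask which quantum states can be prepared by varying the gate voltage in time.

M\'ehats, Privat and Sigalotti \cite{MPS} formulated this question and answered it when the interaction is neglected. Using the spectral criterion of \cite{BCCS}, they showed that a generic linear device is approximately controllable in large time. For the Schr\"odinger--Poisson system they obtained a perturbative statement: an initial state can be steered to within a given tolerance of a target if the coupling constant lies below a threshold that depends on these three data. This does not establish the controllability of any one nonlinear device. We prove here that a generic device is controllable for every value of the coupling constant, for every number of electrons, and in arbitrarily small time.

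Let us place this among later results. Beauchard and Laurent \cite{BL} studied local exact controllability of the two-dimensional Schr\"odinger--Poisson system with a control distributed on a part of the boundary, that is, with infinitely many inputs. For bilinear Schr\"odinger equations, controllability in small time may fail even with unbounded controls \cite{BCT}. A positive example with one input, whose drift is a high power of the Laplacian, is given in \cite{BCC}. For the Laplacian itself, Duca and Nersesyan \cite{DN} controlled the phase of the wave function in small time, and Beauchard and Pozzoli obtained global results by means of dilations \cite{BP1} and of diffeomorphisms \cite{BP2}. These ideas have been extended to homogeneous spaces \cite{Parada}, to the logarithmic equation \cite{BCP}, and recently to polynomial nonlinearities on tori \cite{N1,N2}. The works \cite{DN,BP1,BP2,Parada,BCP,N1,N2} all use several controls, with potentials chosen for their algebraic properties.

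The transistor has only one control potential $V$. It is harmonic, so it has no wells in the interior and cannot be modified locally. Short pulses produce the phases $e^{-it|\nabla V|^2}$ only for $t\geq0$, and the saturation method stops at its first step. (See \cite{BP3} for the role of such quadratic brackets.) We use instead the walls of the device and a saddle point of $V$, which always exists on the bulk contact. The proof has three stages.
\begin{enumerate}
\item Strong pulses move the density along billiard trajectories. We show that a suitable random sequence of pulses gathers all the mass near the saddle.
\item Pulses of alternating sign then shrink the wave function to an arbitrarily small scale, while its rescaled profile stays in a compact set.
\item At this scale, the quadratic and cubic Taylor terms of $V$ generate all unitary operators.
\end{enumerate}
The target is reached by running the first two stages backwards. The whole process is so fast that the interaction has no time to act.

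Several ingredients are borrowed. Focusing at a saddle is the principle of the alternating-gradient synchrotron and of the Paul trap \cite{CS,Paul}. Contracting space in order to contract time comes from \cite{BP1}, and moving a density by a large phase followed by a short free evolution is used in \cite{BP2,N1}. The universality of Gaussian operations together with one cubic phase is due to Lloyd and Braunstein \cite{LB}. See \cite{GPRR} for control through the anharmonicity of a trap.

\subsection{The self-consistent transport model}

\subsubsection*{The device}

Let $R=(0,\pi)\times(0,L)$, with $L>0$. A \emph{device} is a pair $(Q,\chi)$, where $Q:\overline R\to\R^2$ is an orientation-preserving bi-Lipschitz embedding and the \emph{gate profile} $\chi:[0,\pi]\to\R$ is Lipschitz, with $\chi(0)=\chi(\pi)=0$. The active region is $\Omega=Q(R)$. The images of the top, left, right and bottom sides of $R$ are the gate $\Gamma_g$, the source $\Gamma_s$, the drain $\Gamma_d$ and the bulk contact $\Gamma_N$. A unit gate voltage creates the potential $V\in H^1(\Omega)$ defined by
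\begin{equation}\label{eq:V}
\Delta V=0\ \text{in }\Omega,\qquad V(Q(s,L))=\chi(s),\qquad V=0\ \text{on }\Gamma_s\cup\Gamma_d,\qquad \partial_\nu V=0\ \text{on }\Gamma_N.
\end{equation}
By the maximum principle, $\|V\|_{L^\infty}\leq\|\chi\|_{L^\infty}$.

Let $\mathcal G$ be the inverse of $-\Delta$ with homogeneous Dirichlet conditions on $\Gamma_g\cup\Gamma_s\cup\Gamma_d$ and Neumann conditions on $\Gamma_N$. Stampacchia's $L^\infty$ estimate and its dual give
\begin{equation}\label{eq:green}
\|\mathcal Gn\|_{L^\infty}\leq C\|n\|_{L^{4/3}},\qquad \|\mathcal Gn\|_{L^4}\leq C\|n\|_{L^1}.
\end{equation}

\subsubsection*{The equations}

A state of $N$ electrons is a function $\Psi=(\psi_1,\dots,\psi_N):\Omega\to\C^N$. Scalar operators act on it componentwise, and $\|\cdot\|$ denotes the $L^2$ norm. We consider
\begin{equation}\label{eq:SP}
i\partial_t\Psi=-\Delta\Psi+\big(u(t)V+U+\alpha\,\mathcal G|\Psi|^2\big)\Psi\quad\text{in }\Omega,\qquad \Psi=0\quad\text{on }\partial\Omega.
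\end{equation}
Here $u(t)\in\R$ is the gate voltage and $\alpha\in\R$ is the coupling constant. The background potential $U\in L^\infty(\Omega,\R)$ may account for doping or for a source--drain bias. The nonlinear model of \cite{MPS} is the case $N=1$, $U=0$, $\alpha>0$.

For piecewise constant $u$ and $\Psi(0)\in H^1_0$, equation \eqref{eq:SP} has a unique global solution in $L^\infty_{\rm loc}H^1_0\cap W^{1,\infty}_{\rm loc}H^{-1}$. Existence follows from Galerkin's method, since \eqref{eq:green} bounds the interaction energy by $C\|\Psi\|^3\|\Psi\|_{L^4}$. Uniqueness follows from the estimate, valid for two solutions with the same control,
\begin{equation}\label{eq:lip}
\frac{d}{dt}\|\Psi-\Phi\|\leq|\alpha|\,\big\|\Phi\,\mathcal G(|\Psi|^2-|\Phi|^2)\big\|\leq C|\alpha|\,(\|\Psi\|+\|\Phi\|)\,\|\Phi\|_{L^4}\,\|\Psi-\Phi\|.
\end{equation}

\subsection{Action of the gate voltage}

\subsubsection*{The control problem}

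All the components of $\Psi$ evolve under the same self-adjoint Hamiltonian. The matrix $\Gr(\Psi)=(\langle\psi_j,\psi_k\rangle)_{j,k}$ is therefore conserved. The following definition asks that this be the only obstruction.

\begin{definition}
A device is \emph{approximately controllable in arbitrary time} if the following holds for all $N\geq1$, $\alpha\in\R$ and $U\in L^\infty(\Omega,\R)$. Given $T>0$, $\eps>0$, $\Psi_0\in H^1_0(\Omega,\C^N)$ and $\Psi_1\in L^2(\Omega,\C^N)$ with $\Gr(\Psi_0)=\Gr(\Psi_1)$, there is a piecewise constant $u:[0,T]\to\R$ such that the solution of \eqref{eq:SP} starting from $\Psi_0$ satisfies $\|\Psi(T)-\Psi_1\|<\eps$.
\end{definition}

\subsubsection*{Generic profiles and generic shapes}

Let $\mathcal C^1_0$ be the Banach space of profiles of class $\mathcal C^1$. A property is \emph{generic} in a Baire space if it holds on a countable intersection of dense open sets. We begin with the rectangular device.

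\begin{theorem}\label{th:rect}
Let $L>0$ be arbitrary. For a generic $\chi\in\mathcal C^1_0$, the device $(\mathrm{Id},\chi)$ is approximately controllable in arbitrary time.
\end{theorem}

Next, let $\mathcal P$ be the set of devices for which $Q$ and $\chi$ are of class $\mathcal C^1$. These are the deformed devices of \cite{MPS}. We regard $\mathcal P$ as an open subset of $\mathcal C^1(\overline R,\R^2)\times\mathcal C^1_0$.

\begin{theorem}\label{th:shape}
A generic element of $\mathcal P$ is approximately controllable in arbitrary time.
\end{theorem}

The generic sets do not depend on $N$, $\alpha$ or $U$. Both results are derived from an explicit criterion for polygonal devices, Theorem~\ref{th:crit}.

\begin{remark}
In \cite{MPS} the voltage takes its values in a fixed interval $[0,\delta]$. Such a bound is incompatible with controllability in arbitrarily small time, and our controls are large and change sign. We do not settle whether the nonlinear device is controllable in large time under a fixed bound on the voltage.
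\end{remark}

Section~\ref{s:proof} contains the proofs. In Section~\ref{s:gen} we show that the control can be chosen without knowing the interaction, which may include an exchange term, and we exhibit an explicit controllable device.

\section{Proof of the genericity results}\label{s:proof}

\subsection{A linear condition for nonlinear controllability}

Fix a device and $N$. A \emph{chain} is a finite succession of moves in $L^2(\Omega,\C^N)$, each of one of three kinds:
\begin{itemize}
\item a \emph{jump} $\Phi\to\Phi'$, of cost $\|\Phi-\Phi'\|$;
\item a \emph{kick} $\Phi\to e^{-iaV}\Phi$, with $a\in\R$, of cost $0$;
\item a \emph{flight} $\Phi\to e^{it\Delta}\Phi$, with $t\geq0$ and $\Phi\in H^1_0$, of cost $t\,(1+\|\Phi\|^{1/2}\|\nabla\Phi\|^{1/2})$.
\end{itemize}
Here $\Delta$ is the Dirichlet Laplacian. Let $d(\Phi,\Phi')$ be the infimum of the total costs of the chains from $\Phi$ to $\Phi'$. It satisfies the triangle inequality and, for $|\xi|=1$,
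\begin{equation}\label{eq:d}
d(\Phi,\Phi')\leq\|\Phi-\Phi'\|,\qquad d(\xi\Phi,\xi\Phi')=d(\Phi,\Phi'),\qquad d(\overline{\Phi'},\overline\Phi)=d(\Phi,\Phi').
\end{equation}
The last identity is obtained by conjugating a chain and reading it backwards. If $d(\Phi,\Phi')<\eps$, then $\Phi'$ is within $\eps$ of the image of $\Phi$ under a unitary operator of $L^2(\Omega,\C)$. The two Gram matrices are then close.

\begin{lemma}\label{l:real}
Let $\Psi_0\in H^1_0$ and $d(\Psi_0,\Psi_1)<\eps$. There are $\tau\leq2\eps$ and a piecewise constant $u$ on $[0,\tau]$ with the following property. Let $B(t)$ be symmetric operators with $\|B(t)\Phi\|\leq b\|\Phi\|_{L^4}$, and let $\Psi\in L^\infty H^1_0\cap W^{1,\infty}H^{-1}$ solve
\begin{equation}\label{eq:B}
i\partial_t\Psi=(-\Delta+u(t)V+B(t))\Psi,\qquad\Psi(0)=\Psi_0.
\end{equation}
Then $\|\Psi(\tau)-\Psi_1\|\leq C(1+b)\eps$, where $C$ is an absolute constant.
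\end{lemma}

\begin{proof}
If $\Phi$ is an $H^1_0$ solution of the same equation with $B=0$, the symmetry of $B$ gives
\[
\frac d{dt}\|\Psi-\Phi\|\leq\|B\Phi\|\leq b\|\Phi\|_{L^4}\leq Cb\,\|\Phi\|^{1/2}\|\nabla\Phi\|^{1/2}.
\]
Take a chain of cost less than $\eps$. After inserting small jumps, we may assume that all its kicks start in $H^1_0$. We realize each flight by $u=0$. During the flight, $\|\Phi\|$ and $\|\nabla\Phi\|$ are constant.

We realize a kick by $u=a/s$ during a time $s$. Since $V$ is bounded, the propagator $e^{i(s\Delta-aV)}$ tends strongly to $e^{-iaV}$ as $s\to0$. Conservation of energy gives $\|\nabla\Phi\|^2=O(1/s)$, so that $\int_0^s\|\Phi\|_{L^4}\,dt=O(s^{3/4})$. It remains to take $s$ small and to add the errors along the chain.
\end{proof}

\begin{proposition}\label{p:linear}
A device is approximately controllable in arbitrary time if, for every $N$,
\begin{equation}\label{eq:zero}
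d(\Psi_0,\Psi_1)=0\quad\text{for all }\Psi_0,\Psi_1\in L^2(\Omega,\C^N)\text{ with }\Gr(\Psi_0)=\Gr(\Psi_1).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\Psi_1\in H^1_0$, since an orthonormal basis of the span of its components can be approximated by an orthonormal family in $H^1_0$. Let $\Phi$ solve \eqref{eq:SP} with $u=0$ and $\Phi(T)=\Psi_1$. Then $d(\Psi_0,\Phi(0))=0$.

By \eqref{eq:green} and conservation of mass, $B=U+\alpha\mathcal G|\Psi|^2$ satisfies the hypothesis of Lemma~\ref{l:real} with $b$ independent of the control. We can thus make both $\tau$ and $\|\Psi(\tau)-\Phi(\tau)\|$ arbitrarily small. We set $u=0$ on $[\tau,T]$ and conclude by \eqref{eq:lip}, which involves the $L^4$ norm of $\Phi$ only.
\end{proof}

\subsection{Preliminary steps of the proofs}\label{s:prelim}

We call a device \emph{polygonal} if it has the following properties.
\begin{itemize}
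\item $\Omega$ is a polygon whose angles are rational multiples of $\pi$, different from $\pi$.
\item The endpoints of the four boundary arcs are vertices.
\item The angles at the vertices interior to $\Gamma_s$, $\Gamma_d$ or $\Gamma_N$ exceed $\pi/2$, and the angles at the two ends of $\Gamma_N$ differ from $\pi/4$.
\item The restriction of $V$ to each closed side of the gate is smooth.
\end{itemize}
The rectangle with a smooth profile is an example.

The potential of a polygonal device is smooth up to the open sides. Near a vertex $v\notin\Gamma_g$ of angle $\omega$, separation of variables gives a convergent expansion
\begin{equation}\label{eq:vertex}
V=V(v)+a(v)\,r^\beta\sin(\beta\theta+\theta_0)+\text{terms of higher degree}.
\end{equation}
Here $\beta=\pi/(2\omega)\neq2$ at the ends of $\Gamma_N$, and $\beta=\pi/\omega<2$ at the other vertices. If $a(v)\neq0$, then $|\nabla V|\asymp r^{\beta-1}$.

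A \emph{critical point} is a point $z\in\overline\Omega$, other than a vertex, where $\nabla V(z)=0$. The Hessian of $V$ at $z$ has eigenvalues $\pm\lambda_z$, with $\lambda_z\geq0$. Consider the following conditions.
\begin{itemize}
\item[(A1)] $|\nabla V|$ is bounded below by a positive constant near $\Gamma_g$, and $a(v)\neq0$ at every vertex $v\notin\Gamma_g$.
\item[(A2)] $\lambda_z>0$ at every critical point. There is a critical point $z_0\in\Gamma_N$ at which $V$ and its third tangential derivative are nonzero, and such that $\lambda_z\neq\lambda_{z_0}$ for every other critical point $z$.
\item[(A3)] $\nabla V$ is not everywhere tangent to a segment contained in $\Omega$, nor to a whole side of $\Gamma_g$.
\end{itemize}
Under (A1) and (A2) there are finitely many critical points.

\begin{theorem}\label{th:crit}
A polygonal device satisfying {\rm(A1)--(A3)} satisfies \eqref{eq:zero} for every $N$. It is therefore approximately controllable in arbitrary time.
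\end{theorem}

\begin{proposition}\label{p:dense}
The profile of any polygonal device can be approximated in the Lipschitz norm by profiles for which the device is polygonal and satisfies {\rm(A1)--(A3)}.
\end{proposition}

From now until the end of Section~\ref{s:univ}, we fix $N$ and a device as in Theorem~\ref{th:crit}. We choose orthonormal coordinates in which $z_0=0$ and $\Omega$ coincides with $\{x_2>0\}$ in a disc $\{|x|<2r_0\}$. The even extension of $V$ is harmonic in this disc. Writing $\lambda=\lambda_{z_0}$, we have
\begin{equation}\label{eq:taylor}
V=V(0)+q+c+O(|x|^4),\qquad q=\pm\tfrac\lambda2(x_1^2-x_2^2),\qquad c=c_0(x_1^3-3x_1x_2^2),
\end{equation}
where $V(0)$, $\lambda$ and $c_0$ are nonzero.

Let $\Hh$ be the space of functions in $L^2(\R^2,\C)$ which are odd in $x_2$, with the norm of $L^2(\{x_2>0\})$. Fix a smooth radial cutoff $0\leq\zeta\leq1$, supported in $\{|x|<r_0\}$ and equal to $1$ on $\{|x|\leq r_0/2\}$. For $\rho>0$ define the contraction
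\[
J_\rho:\Hh\to L^2(\Omega),\qquad J_\rho f(x)=\zeta(x)\,\rho^{-1}f(x/\rho).
\]
The three stages of the proof are the next three propositions.

\begin{proposition}\label{p:gather}
For every $\Psi\in L^2(\Omega,\C^N)$ and $\eps>0$ there is $\Phi\in\mathcal C_c^\infty(\Omega,\C^N)$, supported in $\{|x|<\eps\}$, such that $d(\Psi,\Phi)<\eps$.
\end{proposition}

\begin{proposition}\label{p:compress}
For every $m>0$ there are $C,\eps_0>0$ with the following property. Let $\eps<\eps_0$, and let $\Phi\in\mathcal C_c^\infty(\Omega,\C^N)$ be supported in $\{|x|<\eps\}$, with $\|\Phi\|\leq m$. For every sufficiently small $\rho_0>0$ there is a relatively compact sequence $(f_n)$ in $\Hh^N$ such that, with $\rho_n=2^{-n}\rho_0$,
\[
\Gr(f_n)=\Gr(\Phi),\qquad d(\Phi,J_{\rho_n}f_n)\leq C\sqrt\eps\qquad\text{for all }n.
\]
\end{proposition}

\begin{proposition}\label{p:univ}
For every unitary operator $A$ of $\Hh$ and every $f\in\Hh^N$, we have $d(J_\rho f,J_\rho Af)\to0$ as $\rho\to0$.
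\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Let $\Gr(\Psi_0)=\Gr(\Psi_1)$. We apply Propositions~\ref{p:gather} and~\ref{p:compress} to $\Psi_0$ and to $\overline{\Psi_1}$, with the same $\rho_0$, and extract a common convergent subsequence. By \eqref{eq:d}, we obtain $f,f'\in\Hh^N$ such that, along this subsequence,
\[
\limsup d(\Psi_0,J_{\rho_n}f)\leq C\sqrt\eps,\qquad\limsup d(J_{\rho_n}f',\Psi_1)\leq C\sqrt\eps.
\]
The Gram matrices of $f$ and $f'$ both tend to $\Gr(\Psi_0)$ as $\eps\to0$. View $f$ and $f'$ as linear maps $\C^N\to\Hh$. Their polar decompositions give a unitary operator $A$ with
\[
\|Af-f'\|\leq\|\Gr(f)^{1/2}-\Gr(f')^{1/2}\|_{\rm HS}.
\]
Letting $n\to\infty$ and using Proposition~\ref{p:univ}, we get $d(\Psi_0,\Psi_1)\leq2C\sqrt\eps+\|Af-f'\|$. The right-hand side tends to $0$ with $\eps$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:gather}}

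\subsubsection{Pulses move the density by billiard maps}

For $\tau\in\R$, let $T_\tau x$ be the position at time $1$ of the billiard trajectory in $\overline\Omega$ which starts from $x$ with velocity $\tau\nabla V(x)$. A trajectory is allowed to run along a side. The map $(\tau,x)\mapsto T_\tau x$ is defined and continuous on the relatively open set where the trajectory meets no vertex.

For almost every $x\in\Omega$, the trajectory never meets a vertex. Indeed, if it does, unfolding shows that $\det(\nabla V(x),x-v')=0$ for one of the countably many reflected images $v'$ of the vertices. By (A3), none of these analytic functions vanishes identically.

Moreover, $T_\tau$ is locally the map $x\mapsto x+\tau\nabla V(x)$ followed by one of countably many isometries. The Jacobian $1+\tau^2\det D^2V$ is analytic. It is not identically zero, because a harmonic function with constant Hessian determinant is quadratic, whereas $c_0\neq0$. Thus preimages of null sets under $T_\tau$ are null, and $T_\tau$ pushes absolutely continuous measures to absolutely continuous measures.

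\begin{lemma}\label{l:billiard}
Let $\Psi\in L^2$, let $\mu=|\Psi|^2dx$, and let $g$ be a finite composition of maps $T_\tau$. There is a sequence $(\Phi_k)$ such that $d(\Psi,\Phi_k)\to0$ and $|\Phi_k|^2dx\rightharpoonup g_*\mu$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
First let $g=T_\tau$ with $\tau\neq0$, and put $P_h=e^{ih|\tau|\Delta/2}e^{i\,{\rm sgn}(\tau)V/h}$. For $f\in\mathcal C_c^\infty(\Omega)$, this kick and this flight cost $O(h^{1/2})$. By density, $d(\Psi,P_h\Psi)\to0$ as $h\to0$.

Let $O\subset\Omega$ be open, and let $E$ be the open set of $x\in\Omega$ with $T_\tau x\in O$. We claim that
\begin{equation}\label{eq:conc}
\|P_hf\|_{L^2(\Omega\setminus O)}\to0\qquad\text{for every }f\in L^2(E).
\end{equation}
By linearity and density, we may assume that $f$ is smooth and supported very near a point $x\in E$. Consider the free evolution of $e^{i\,{\rm sgn}(\tau)V/h}f$ in $\R^2$ at the times $sh|\tau|/2$, $0\leq s\leq1$. By nonstationary phase, it is $O(h^\infty)$ in every Sobolev norm outside a small disc centred at $x+s\tau\nabla V(x)$. We cut it off to this moving disc.

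The billiard trajectory of $x$ has finitely many reflections, each transversal and on an open side. Near each reflection time we use the packet minus its mirror image in that side, and afterwards we keep only the image term. The resulting function satisfies the Dirichlet condition, solves the equation up to $O(h^\infty)$, and ends with support in $O$. Duhamel's formula gives \eqref{eq:conc}.

Now take $f=\mathbf 1_E\Psi$. By unitarity and \eqref{eq:conc},
\[
\|f\|^2=\langle P_h\Psi,P_hf\rangle\leq\|P_h\Psi\|_{L^2(O)}\|f\|+o(1).
\]
Hence $\liminf\int_O|P_h\Psi|^2\geq(T_\tau)_*\mu(O)$. The total masses agree and $(T_\tau)_*\mu$ does not charge $\partial\Omega$, so weak convergence follows.

For a composition we use induction and a diagonal argument. If $\mu_k\rightharpoonup g_*\mu$, then $(T_\tau)_*\mu_k\rightharpoonup(T_\tau\circ g)_*\mu$, because $T_\tau$ is continuous $g_*\mu$-almost everywhere.
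\end{proof}

It remains to find compositions which push $\mu$ close to a Dirac mass at $z_0$.

\subsubsection{The saddle attracts and the other stagnation points repel}

Let $\Sigma$ be the finite set consisting of the critical points other than $z_0$ and of the vertices $v\notin\Gamma_g$ with $\beta>1$. By (A1), $|\nabla V|$ is bounded below outside any neighbourhood of $\Sigma\cup\{z_0\}$. Near a point $v\in\Sigma\cup\{z_0\}$, and for bounded $\tau$, the trajectory is short and is reflected only in lines through $v$. Hence
\begin{equation}\label{eq:unfold}
|T_\tau x-v|=|x-v+\tau\nabla V(x)|.
\end{equation}

We call $\tau$ \emph{regular} if $\tau\neq0$ and $|\tau|\lambda_z\neq1$ for all critical points $z\neq z_0$. A \emph{word} is a finite composition of maps $T_\tau$ with regular parameters. A family of words is \emph{compact} if their lengths are bounded and their parameters lie in a compact set of regular values. By (A2),
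\[
S=T_{1/\lambda}\circ T_{-1/\lambda}
\]
is a word. Since $V$ is even in $x_2$, the map $x\mapsto x+\tau\nabla V(x)$ commutes with the reflection in the side containing $z_0$. Near $z_0$, the word $S$ is therefore the folding of a smooth map whose differential at $z_0$ is $I-\lambda^{-2}(D^2V(z_0))^2=0$. Thus, for every regular $\sigma>0$, the words $w_\pm=T_{\pm\sigma}\circ S$ satisfy
\begin{equation}\label{eq:attract}
|w_\pm x-z_0|=O(|x-z_0|^2).
\end{equation}

For $v\in\Sigma$, put $e_v=2\beta-2$ if $v$ is a vertex with $\beta>2$, and $e_v=2$ otherwise. We say that a word $g$ \emph{repels from $v$} on a neighbourhood of $v$ if, wherever $g$ is defined there,
\[
|gx-v|^2\geq|x-v|^2+|x-v|^{e_v}.
\]

\begin{lemma}\label{l:repel}
Fix $\sigma$ large enough. For each $v\in\Sigma$ there is $w\in\{w_+,w_-\}$, called \emph{adapted to $v$}, which repels from $v$. Moreover, given a compact family of words $g$ and a sufficiently large $n$, all the words $w^n\circ g$ repel from $v$ on a common neighbourhood.
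\end{lemma}

\begin{proof}
In this proof we put the origin at $v$. Suppose first that $e_v=2$. By \eqref{eq:unfold}, $|T_\tau x|\geq\kappa|x|$ near $v$, locally uniformly in regular $\tau$. At a critical point one can take $\kappa=\big|1-|\tau|\lambda_v\big|/2$. At a vertex with $\beta<2$ one can take any $\kappa$, since $|\nabla V(x)|/|x|\to\infty$. So $|w_\pm x|\geq2|x|$ near $v$ if $\sigma$ is large. Also $|w_\pm^ngx|\geq2^n\kappa'|x|$ near $v$, with $\kappa'>0$ depending only on the family. This proves the lemma in the first case.

Now let $v$ be an end of $\Gamma_N$ with $\beta>2$. Measuring $\theta$ from the Dirichlet side, we have
\[
V=\sum_{k\text{ odd}}a_kr^{k\beta}\sin(k\beta\theta),\qquad0\leq\beta\theta\leq\pi/2.
\]
We assume $a_1>0$ and take $w=w_+$. (If $a_1<0$, replace $V$ by $-V$ and take $w_-$.) Since $|\sin k\beta\theta|\leq k\sin\beta\theta$, we have $x\cdot\nabla V\asymp V\geq0$ near $v$. Put $m(x)=V(x)+|x|^{e_v}$, and recall that $|\nabla V|^2\asymp|x|^{e_v}$.

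For bounded $\tau$, the trajectory from $x$ has length $O(|x|^{\beta-1})=o(|x|)$. Hence $V(T_\tau x)-V(x)=O(|x|^{e_v})$. By \eqref{eq:unfold},
\begin{equation}\label{eq:gain}
|T_\tau x|^2-|x|^2=2\tau\,x\cdot\nabla V+\tau^2|\nabla V|^2.
\end{equation}
Consequently every compact family of words satisfies, near $v$,
\begin{equation}\label{eq:loss}
m(gx)\geq m(x)/C,\qquad|gx|^2\geq|x|^2-Cm(x).
\end{equation}
For $\tau\geq1$, the right-hand side of \eqref{eq:gain} is at least $\tau m(x)/C_1$, with $C_1$ independent of $\tau$. Combining this with \eqref{eq:loss} for $g=S$, we find that $|wx|^2\geq|x|^2+m(x)$ near $v$ if $\sigma$ is large.

For $k\leq n$ and $y$ close enough to $v$, we have $|w^ky|\geq|y|$ and $V(w^ky)\geq V(y)-C_2k|y|^{e_v}$, with $C_2$ depending only on $w$. Thus $m(w^ky)\geq m(y)/(1+C_2k)$. Taking $y=gx$, we obtain
\[
|w^ngx|^2\geq|x|^2+m(x)\Big(\frac1C\sum_{k<n}\frac1{1+C_2k}-C\Big).
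\]
The bracket exceeds $1$ for large $n$.
\end{proof}

\subsubsection{A random search for the saddle}

We use the following theorem on rational polygons \cite{ZK,MT}: outside a countable set of directions, no billiard trajectory joins two vertices, and every infinite half-trajectory is dense in $\Omega$.

\begin{lemma}\label{l:search}
Let $B$ be an open neighbourhood of $z_0$ in $\overline\Omega$, and let $b>0$. There are $p_0>0$ and a random word $g$, with values in a compact family, such that $\mathbb P(gx\in B)\geq p_0$ for almost every $x$ with $|\nabla V(x)|\geq b$.
\end{lemma}

\begin{proof}
Let $E$ be the union of the vertices, the critical points, and the sides of $\Gamma_N$ which do not contain $z_0$. Put $\ell=3\operatorname{diam}\Omega$.

\emph{Step 1. There is $\delta\in(0,\ell/2)$ such that every trajectory of length $\ell$ avoiding the vertices has a point at distance at least $2\delta$ from $E$.}

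Otherwise, a sequence of such unit-speed trajectories converges uniformly to a curve in $E$. This curve is locally the folding of a unit-speed straight line, so it must run along a side $e\subset E$. At a vertex of angle $\omega$, its unfolded polar angle changes by $\pm\pi$. Having arrived along a side, it therefore enters $\Omega$, and leaves $E$, unless $\pi\in\omega\mathbb Z$.

At a vertex interior to $\Gamma_N$ we have $\pi\notin\omega\mathbb Z$. At an end of $\Gamma_N$, the curve can stay in $E$ only by returning along $e$. Since $e\neq\Gamma_N$, at least one endpoint of $e$ is interior to $\Gamma_N$. The curve reaches it within a length $2\operatorname{diam}\Omega$, which is a contradiction.

\emph{Step 2. Let $K=\{y\in\overline\Omega:\operatorname{dist}(y,E)\geq\delta\}$. Each $y\in K$ is sent into $B$ by some word which is defined at $y$.}

The condition is open in the parameters, so we may ignore their regularity. Let $y\in\Omega$. By (A3), the direction of $\nabla V$ is not constant on the short segment $\{T_\tau y:|\tau|\ll1\}$. It is therefore non-exceptional at some point $y'$ of this segment. One of the two half-trajectories from $y'$ in the directions $\pm\nabla V(y')$ is infinite, hence dense. So $T_{\tau'}y'\in B$ for some $\tau'$.

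Let $y$ lie on an open side. If $\nabla V(y)$ is transversal to the side, a small $\tau$ brings $y$ to a noncritical point of $\Omega$, where the previous argument applies. This covers the source and the drain, on which $\nabla V$ is normal. If $y\in\Gamma_N$, its side contains $z_0$, and we move along the side to $z_0$. If $y\in\Gamma_g$ and $\nabla V(y)$ is tangent, we move along the side to a point where $\nabla V$ is transversal. Such a point exists by (A3).

\emph{Step 3.} By continuity and compactness, there are words $g_1,\dots,g_k$ such that the sets $g_j^{-1}(B)$ cover $K$. Choose $s_0\geq\ell/b$ so large that all $s\geq s_0$ are regular. Let $g=g_j\circ T_s$, with $j$ and $s$ independent and uniform in $\{1,\dots,k\}$ and $[s_0,2s_0]$.

If $|\nabla V(x)|\geq b$, then $s\mapsto T_sx$ describes, at constant speed, a trajectory of length $\Lambda\geq\ell$. It contains at least $\Lambda/(2\ell)$ disjoint arcs of length $\ell$. By Step 1, each of them has a subarc of length $\delta$ in $K$. We can take $p_0=\delta/(2\ell k)$.
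\end{proof}

\subsubsection{End of the proof}

Below, $B(z,r)$ denotes an open disc intersected with $\overline\Omega$. Using \eqref{eq:attract} and Lemma~\ref{l:repel}, we choose $r>0$ so small that:
\begin{itemize}
\item the discs $B=B(z_0,r)$ and $B(v,r)$, $v\in\Sigma$, are disjoint;
\item $|w_\pm x-z_0|\leq|x-z_0|/2$ on $B$;
\item the word adapted to $v$ repels from $v$ on $B(v,r)$, and the image of this disc meets none of the other discs.
\end{itemize}
On the complement $X$ of all these discs, $|\nabla V|\geq b>0$. Let $g$ be the random word of Lemma~\ref{l:search}. By \eqref{eq:unfold}, there is a disc $B'\subset B$ centred at $z_0$ such that $g(B')\subset B$ for all values of $g$. We fix $n$ so large that $w_\pm^n(B)\subset B'$ and that Lemma~\ref{l:repel} applies to the values of $g$.

For each sign, let $h_\pm$ be the random word equal to $w_\pm$ or to $w_\pm^n\circ g$, each with probability $1/2$. All its values map $B'$ into $B'$. Finally we choose $r'<r$ such that, for each $v$ and the sign adapted to $v$, all values of $h_\pm$ repel from $v$ on $B(v,r')$ and map this disc into $B(v,r)$.

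Apply independent copies of $h_\pm$ successively to a point $x$. We claim that there is $p>0$ such that, for almost every $x$, the orbit enters $B'$ with probability at least $p$ for one of the two signs. By Fubini's theorem, the orbit of almost every $x$ almost surely avoids any given null set. So we may disregard null sets in the following four cases.
\begin{itemize}
\item If $x\in B$, then $n$ consecutive occurrences of $w_\pm$ suffice.
\item If $x\in X$, then the first step succeeds with probability at least $p_0/2$.
\item If $x\in B(v,r)\setminus B(v,r')$, then a bounded number of consecutive occurrences of the adapted word brings $x$ into $X$.
\item If $x\in B(v,r')$, we use the adapted sign. The orbit leaves $B(v,r')$ after finitely many steps and is then in the previous case. The strong Markov property applies.
\end{itemize}
This proves the claim.

Let $\mu$ be a finite absolutely continuous measure. One of the signs works on a set carrying half of its mass. By Fubini's theorem and the invariance of $B'$, there is a word $h$ with
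\[
h(B')\subset B',\qquad h_*\mu(B')\geq\frac p3\,\mu(\Omega).
\]
We repeat the argument with the restriction of $h_*\mu$ to the complement of $B'$, and so on. The mass outside $B'$ decreases geometrically. Composing with a high power of $w_+$, we obtain words which push $\mu$ arbitrarily close to $\mu(\Omega)\delta_{z_0}$.

We take $\mu=|\Psi|^2dx$. Lemma~\ref{l:billiard} gives states at arbitrarily small cost from $\Psi$ with arbitrarily small mass outside $\{|x|<\eps\}$. One more small jump proves Proposition~\ref{p:gather}.\qed

\subsection{Proof of Proposition~\ref{p:compress}}

\subsubsection{The quadratic model}

Let $Z=(x,p)$, with $p=-i\nabla$. A \emph{pulse sequence} $\gamma$ is a finite sequence of operators $e^{it\Delta}$, $t\geq0$, and $e^{-iaq}$, $a\in\R$, on $L^2(\R^2)$. We use the same letter for their product, which preserves $\Hh$. One has $\gamma^{-1}Z\gamma=M(\gamma)Z$, where $M(\gamma'\gamma)=M(\gamma')M(\gamma)$ and
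\[
M(e^{it\Delta})(x,p)=(x+2tp,\,p),\qquad M(e^{-iaq})(x,p)=(x,\,p-a\nabla q(x)).
\]
These matrices lie in $\mathsf G=SL_2(\R)\times SL_2(\R)$, whose factors act on $(x_1,p_1)$ and $(x_2,p_2)$. A unitary operator acting on $Z$ by a given matrix is unique up to a scalar, because the Weyl operators act irreducibly. We refer to \cite{Folland} for these facts and for Weyl quantization.

\begin{lemma}\label{l:gauss}
Every element of $\mathsf G$ is the matrix of a pulse sequence.
\end{lemma}

\begin{proof}
Let $t>0$ and $\gamma=e^{it\Delta}e^{-iaq}e^{it\Delta}e^{iaq}$. In each factor, $M(\gamma)$ has trace $2-(2ta\lambda)^2$. Choose $a$ so that this trace vanishes. Then $M(\gamma)^2=-I$, and the pulse sequence $e^{-iaq}e^{it\Delta}e^{iaq}\gamma^3$ has matrix $M(e^{it\Delta})^{-1}$.

The matrices of pulse sequences thus form the group generated by two one-parameter subgroups. In the standard basis $e,f,h$ of $\mathfrak{sl}_2$, their generators are multiples of $(e,e)$ and $(f,-f)$. Brackets give $(h,-h)$, and then $(e,-e)$ and $(f,f)$. Hence they generate the Lie algebra of the connected group $\mathsf G$.
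\end{proof}

We next compare flights in $\Omega$ and in the plane. Let $f\in\Hh^N\cap H^1$. The function $s\mapsto J_\rho e^{is\Delta/\rho^2}f$ takes its values in $H^1_0(\Omega)$, and it solves the free equation up to the commutator $[\Delta,\zeta]$. A flight of duration $t\rho^2$, followed by a jump estimated by Duhamel's formula, gives for fixed $t\geq0$
\begin{equation}\label{eq:flight}
\begin{aligned}
d(J_\rho f,J_\rho e^{it\Delta}f)\leq{}&C\rho^2(1+\|f\|)+C\rho^{3/2}\|f\|^{1/2}\|\nabla f\|^{1/2}\\
&+C\rho\sup_{0\leq s\leq t}\|\nabla e^{is\Delta}f\|_{L^2(\rho|x|\geq r_0/2)}.
\end{aligned}
\end{equation}

\subsubsection{Halving the scale}

\begin{lemma}\label{l:half}
Let $f\in\Hh^N$ satisfy $\|f\|\leq m$ and $\rho(1+\|Zf\|)\leq\delta\leq1$. There is $f'\in\Hh^N$ such that
\[
\Gr(f')=\Gr(f),\qquad\|Zf'\|\leq(1+C\sqrt\delta)\|Zf\|,\qquad d(J_\rho f,J_{\rho/2}f')\leq C\sqrt\delta.
\]
The constant $C$ depends only on $m$ and the device.
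\end{lemma}

\begin{proof}
Let $Df(x)=2f(2x)$, so that $J_\rho D=J_{\rho/2}$. The matrix of $D$ is $(x,p)\mapsto(x/2,2p)$. By Lemma~\ref{l:gauss}, we can fix a pulse sequence $\gamma$ with this matrix. Put
\[
k(x)=\rho^{-2}\,(V-V(0)-q)(\rho x)\;\zeta(\rho x/\sqrt\delta).
\]
This function is even in $x_2$, and \eqref{eq:taylor} gives $|\nabla k(x)|\leq C\sqrt\delta\,|x|$. Let $\tilde\gamma$ be the unitary operator of $\Hh$ obtained from $\gamma$ by replacing each $e^{-iaq}$ by $e^{-ia(\rho^{-2}V(0)+q+k)}$. Set $f'=D^{-1}\tilde\gamma f$.

Commuting $Z$ through a modified factor produces the same linear term as before, plus an error $a\nabla k$. Since the number of factors is fixed,
\[
\|Z\tilde\gamma f-\tilde\gamma M(\gamma)Zf\|\leq C\sqrt\delta\,\|Zf\|,
\]
and every intermediate function $\phi$ satisfies $\|Z\phi\|\leq C\|Zf\|$. As $M(D)=M(\gamma)$, this proves the bound on $\|Zf'\|$.

We now follow $\tilde\gamma$ by a chain. By \eqref{eq:flight}, each factor $e^{it\Delta}$ costs $O(\delta)$. For a modified factor we use the kick $e^{-ia\rho^{-2}V}$. After rescaling, the two multipliers agree where $\rho|x|\leq r_0\sqrt\delta/2$. The jump needed after the kick is therefore at most
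\[
2\|\phi\|_{L^2(\rho|x|\geq r_0\sqrt\delta/2)}\leq C\rho\,\delta^{-1/2}\|x\phi\|\leq C\sqrt\delta.\qedhere
\]
\end{proof}

To prove Proposition~\ref{p:compress}, take $\eps_0<r_0/2$ and let $f_0$ be the odd extension of $\rho_0\Phi(\rho_0\,\cdot)$. Then $J_{\rho_0}f_0=\Phi$ and, for $\rho_0$ small,
\[
\rho_0(1+\|Zf_0\|)\leq\rho_0+\|x\Phi\|+\rho_0^2\|\nabla\Phi\|\leq2m\eps.
\]
Put $\delta_n=4m\eps\,2^{-n}$. If $\eps_0$ is small, then $\delta_0\leq1$ and $\prod_n(1+C\sqrt{\delta_n})\leq2$. By induction, Lemma~\ref{l:half} applies to $(f_n,\rho_n,\delta_n)$ and gives $f_{n+1}$ with $\|Zf_{n+1}\|\leq2\|Zf_0\|$. This uniform bound makes $(f_n)$ relatively compact in $L^2$. The total cost is at most $C\sum_n\sqrt{\delta_n}\leq C'\sqrt\eps$.\qed

\subsection{Proof of Proposition~\ref{p:univ}}\label{s:univ}

Let $\mathcal A$ be the set of unitary operators $A$ of $\Hh$ such that $d(J_\rho f,J_\rho Af)\to0$ for every $f\in\Hh^N$. Since $\|J_\rho\|\leq1$, it suffices to test Schwartz functions. The set $\mathcal A$ is a semigroup, and it is strongly closed in the unitary group.

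For bounded $a$, the kick $e^{-iaV}$ multiplies $J_\rho f$ by $e^{-iaV(0)}$, up to an error which tends to $0$ with $\rho$, uniformly in $a$. As $V(0)\neq0$,
\begin{equation}\label{eq:phase}
\sup_{|\xi|=1}d(J_\rho f,\xi J_\rho f)\to0.
\end{equation}
Below, $\xi$ denotes a constant of modulus one which may depend on $\rho$. For $f$ in a bounded subset of the Schwartz space, \eqref{eq:taylor} and \eqref{eq:flight} give
\begin{equation}\label{eq:steps}
e^{-ia\rho^{-2}V}J_\rho f=\xi J_\rho e^{-iaq}(1-i\rho ac)f+O(\rho^2),\qquad d(J_\rho f,J_\rho e^{it\Delta}f)=O(\rho^{3/2}).
\end{equation}
So $\mathcal A$ contains the scalars of modulus one and all pulse sequences. By Lemma~\ref{l:gauss}, it contains every unitary operator with a matrix in $\mathsf G$. In particular it contains $e^{it\Delta}$, $e^{itx_1^2}$ and $e^{itx_2^2}$ for all real $t$.

\subsubsection{The cubic phase belongs to $\mathcal A$}

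Let $\gamma$ be a pulse sequence. Denote by $e^{-ia_jq}$ its multiplication factors, and by $\gamma_j$ the part of $\gamma$ which acts before the $j$-th of them. Define the homogeneous cubic polynomial in $(x,p)$
\[
P_\gamma=\sum_ja_j\,c\circ M(\gamma_j),\qquad\text{so that}\qquad P_{\gamma'\gamma}=P_\gamma+P_{\gamma'}\circ M(\gamma).
\]
Its Weyl quantization is $\widehat P_\gamma=\sum_ja_j\gamma_j^{-1}c\,\gamma_j$. Applying \eqref{eq:steps} to each factor gives
\begin{equation}\label{eq:first}
d\big(J_\rho f,\ \xi J_\rho\gamma(1-i\rho\widehat P_\gamma)f\big)\leq C_\gamma\,\rho^{3/2},
\end{equation}
uniformly on bounded sets of Schwartz functions. We want to cancel the quadratic part of the motion and to keep the term $c$. This is a controllability question on a semidirect product of Lie groups, of the type studied in \cite{BJKS}. We give a direct argument.

\begin{lemma}\label{l:cubic}
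Let $\mathcal K$ be the closure of $\{P_\gamma/n:\ M(\gamma)=I,\ n=1,2,\dots\}$. Then $\pm c\in\mathcal K$.
\end{lemma}

\begin{proof}
The polynomials $P_\gamma$ with $M(\gamma)=I$ form an additive semigroup, so $\mathcal K$ is a closed convex cone. Let $M\in\mathsf G$, and let $\gamma'$ and $\gamma''$ have matrices $M$ and $M^{-1}$. If $M(\gamma)=I$, then
\[
\tfrac1nP_{\gamma''\gamma^n\gamma'}=P_\gamma\circ M+\tfrac1nP_{\gamma''\gamma'}\longrightarrow P_\gamma\circ M.
\]
Hence $\mathcal K$ is invariant under $\mathsf G$. Since $-I\in\mathsf G$ and cubic forms are odd, $\mathcal K$ is a vector space. We write $\equiv$ for equality modulo $\mathcal K$.

If two pulse sequences have the same matrix, their polynomials are congruent. Indeed, it suffices to compose both on the left with one sequence having the inverse matrix. Take $\iota$ with $M(\iota)=-I$, and put $s=P_\iota/2$. For every $\gamma$, the relation $P_{\iota\gamma}\equiv P_{\gamma\iota}$ reads
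\[
P_\gamma\equiv s-s\circ M(\gamma).
\]
We differentiate it for $\gamma=e^{it\Delta}$ at $t=0$, and for $\gamma=e^{-iaq}$ at $a=0$. This gives
\[
p\cdot\partial_xs\equiv0,\qquad c\equiv\nabla q\cdot\partial_ps.
\]
The space $\mathcal K$ is invariant under the dilations $(x,p)\mapsto(tx,p/t)$, so it is graded by the degree in $x$. Both relations therefore remain true when $s$ is replaced by its part $s_2$ of degree $2$ in $x$ and $1$ in $p$.

The operators $X=p\cdot\partial_x$, $Y=x\cdot\partial_p$ and $\nabla q\cdot\partial_p$ generate subgroups of $\mathsf G$, so they preserve $\mathcal K$. In bidegree $(2,1)$ we have $YX=XY+1$. Moreover $X=Y^*$ for the inner product in which multiplication by a variable is adjoint to differentiation in it. So $YX$ is invertible in this bidegree, and its inverse preserves the finite-dimensional invariant subspaces. As $YXs_2\in\mathcal K$, we get $s_2\in\mathcal K$. Hence $c\equiv\nabla q\cdot\partial_ps_2\equiv0$.
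\end{proof}

Fix a sign, a Schwartz function $f$, and $t,\eta>0$. The functions $f_s=e^{\mp isc}f$, $0\leq s\leq t+1$, form a bounded set of Schwartz functions. Choose $\gamma$ and $n$ such that $M(\gamma)=I$ and the coefficients of $P_\gamma/n\mp c$ are at most $\eta$ in absolute value. The operator $\gamma$ is a scalar. For $s\leq t$ and $\rho$ small, \eqref{eq:first} gives
\[
d(J_\rho f_s,\ \xi J_\rho f_{s+n\rho})\leq C_{\gamma,n}\,\rho^{3/2}+Cn\rho\eta,
\]
where $C$ depends only on $f$ and $t$. We iterate this $\lfloor t/(n\rho)\rfloor$ times and remove the accumulated phase by \eqref{eq:phase}. We obtain $\limsup_{\rho\to0}d(J_\rho f,J_\rho f_t)\leq Ct\eta$. Since $\eta$ is arbitrary, $e^{itc}\in\mathcal A$ for all real $t$.

\subsubsection{Every unitary operator belongs to $\mathcal A$}

Let $\mathfrak p$ be the vector space of real polynomials $\varphi(x)$, even in $x_2$, such that $e^{it\varphi}\in\mathcal A$ for all $t\in\R$. It contains $x_1^2$, $x_2^2$ and $c$. We use the limit introduced in \cite{DN},
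\[
e^{-i\varphi/\sqrt\tau}e^{\pm i\tau\Delta}e^{i\varphi/\sqrt\tau}=e^{\mp i(\sqrt\tau p+\nabla\varphi)^2}\longrightarrow e^{\mp i|\nabla\varphi|^2}\qquad(\tau\to0^+).
\]
The convergence is strong, because the generators converge on $\mathcal C_c^\infty$, which is a core for the limit. Both signs of $\tau\Delta$ are now available. By polarization, $\mathfrak p$ is stable under $(\varphi,\varphi')\mapsto\nabla\varphi\cdot\nabla\varphi'$.

Since $\nabla x_2^2\cdot\nabla c=-12c_0x_1x_2^2$, the space $\mathfrak p$ contains $x_1x_2^2$, and hence $x_1^3$. The identities
\[
\nabla x_1^3\cdot\nabla x_1^j=3j\,x_1^{j+1},\qquad\nabla(x_1x_2^2)\cdot\nabla(x_1^jx_2^{2k})=j\,x_1^{j-1}x_2^{2k+2}+4k\,x_1^{j+1}x_2^{2k}
\]
show by induction that $x_1^2\,\R[x_1,x_2^2]\subset\mathfrak p$. By the Weierstrass theorem, every continuous real function $\varphi$ which is even in $x_2$ is a limit of such polynomials at each point of $\{x_1\neq0\}$. Dominated convergence gives $e^{i\varphi}\in\mathcal A$.

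Let $\mathfrak g$ be the set of bounded self-adjoint operators $B$ on $\Hh$ such that $e^{itB}\in\mathcal A$ for all $t\in\R$. It is a real vector space by the Lie product formula, and it is closed under bounded strong limits. It contains $\cos(k_1x_1+b)\cos(k_2x_2)$ for all real $k_1,k_2,b$. Conjugating by operators with matrices in $\mathsf G$, we see that it contains
\begin{equation}\label{eq:weyl}
\cos(L_1+b)\cos L_2
\end{equation}
for all real linear combinations $L_j$ of $x_j$ and $p_j$.

The Weyl operators $e^{i(L_1+L_2)}$ span an irreducible $*$-algebra on $L^2(\R^2)$. By Kaplansky's density theorem, every bounded self-adjoint operator on $L^2(\R^2)$ is a bounded strong limit of real combinations of operators $\cos(L_1+L_2+b)$. We apply this to an operator on $\Hh$, extended by zero, and average with the conjugate under $x_2\mapsto-x_2$. The averaging fixes the given operator and turns $\cos(L_1+L_2+b)$ into \eqref{eq:weyl}. So $\mathfrak g$ contains all bounded self-adjoint operators on $\Hh$. Every unitary operator has the form $e^{iB}$ for such a $B$. This proves Proposition~\ref{p:univ}, and with it Theorem~\ref{th:crit}.\qed

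\subsection{Proof of Proposition~\ref{p:dense}}

We identify profiles with functions on $\Gamma_g$, and write $V_\eta$ for the potential of a profile $\eta$.

\subsubsection{The conditions at the gate}

After a first approximation, $\chi$ is affine and nonconstant on each side near each vertex, and $\chi'$ has finitely many zeros. Fix a closed segment $I$, inside an open side of the gate, on which $\chi'\neq0$. Let $\mathcal Y$ be the Fr\'echet space of smooth functions supported in $I$. All further perturbations are taken in $\mathcal Y$.

Near a vertex of the gate, endpoints included, $V$ is the sum of a nonconstant affine function and of a series $\sum_{k\geq1}b_kr^{k\pi/\omega}\sin(k\pi\theta/\omega)$. If $\omega<\pi$, then $\nabla V$ has a nonzero limit at the vertex. If $\omega>\pi$ and $b_1\neq0$, then $|\nabla V|\to\infty$.

Take $\eta\in\mathcal Y$ nonnegative and nonzero. Then $V_\eta>0$ in $\Omega$, so its coefficients $b_1$ are positive. By Hopf's lemma, $\partial_\nu V_\eta\neq0$ on the open sides of the gate outside $I$. Adding a suitable small multiple of $\eta$, we obtain $b_1\neq0$ at every vertex of the gate. We also obtain $\partial_\nu V\neq0$ at the zeros of $\chi'$ and at one point of each side of the gate. The parts of (A1) and (A3) which concern the gate then hold, and they persist under small perturbations in $\mathcal Y$.

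\subsubsection{An interpolation property}

There is a conformal map $\Theta$ from $\Omega$ onto a rectangle $(0,\pi)\times(0,L')$ which sends the four arcs to the corresponding sides. It extends conformally across the open sides of $\Omega$. At a vertex $v\notin\Gamma_g$, the difference $\Theta(x)-\Theta(v)$ is asymptotic to a nonzero multiple of $(x-v)^\beta$, in complex notation. We have $V_\eta=\operatorname{Re}F_\eta\circ\Theta$, where
\[
F_\eta(z)=\sum_{n\geq1}\frac{\eta_n\sin nz}{\cosh nL'},\qquad|\operatorname{Im}z|<L',
\]
and the $\eta_n$ are the sine coefficients of the transported profile. Write $F=F_\chi$. Then $a(v)\neq0$ if and only if $F'(\Theta(v))\neq0$. Nondegenerate critical points correspond to simple zeros of $F'$.

Consider a real linear functional of finitely many derivatives of $F_\eta$ at finitely many points of $[0,\pi]\times[0,L')$. It is the integral of the transported profile against a real-analytic kernel. If it vanishes on $\mathcal Y$, this kernel is zero, and the functional vanishes on every $\sin nz$. By duality, the functions $F_\eta$ with $\eta\in\mathcal Y$ realize all the finite jets which are realized by real sine polynomials.

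The derivatives of real sine polynomials are the functions $P(\cos z)$, with $P$ a real polynomial such that $\int_0^\pi P(\cos t)\,dt=0$. This constraint does not restrict finite jets: one can subtract a multiple of a polynomial which is nonnegative on $\R$ and vanishes to high order at the given points. The cosine maps $[0,\pi]\times[0,\infty)$ bijectively onto the closed lower half-plane, and its derivative vanishes there only at $0$ and $\pi$. By Hermite interpolation, we can choose $\eta\in\mathcal Y$ so as to achieve any one of the following.
\begin{itemize}
\item[(i)] $F_\eta'=1$ on a given finite set.
\item[(ii)] $F'_\eta$ has a prescribed real $2$-jet at a point of $(0,\pi)$, and a zero $1$-jet on a given finite set of other points.
\item[(iii)] $F'_\eta$ takes prescribed complex values at three distinct interior points.
\end{itemize}

\subsubsection{The remaining conditions}

There are no critical points near the gate, so $F'$ has finitely many zeros in $[0,\pi]\times[0,L')$. Apply (i) to the set formed by these zeros and by the points $\Theta(v)$, $v\notin\Gamma_g$. For small $t\neq0$, the function $F'+tF'_\eta$ does not vanish at the points $\Theta(v)$. Its zeros are simple, because $t$ is not a critical value of $-F'/F'_\eta$ near the zeros of $F'$. After this perturbation, (A1) holds and all critical points are nondegenerate.

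Since $F\not\equiv0$, the potential does not vanish identically on $\Gamma_N$. Let $z_0$ maximize $|V|$ on $\Gamma_N$. Then $V(z_0)\neq0$ and $F'(\Theta(z_0))=0$. So $z_0$ is not a vertex, and it is a critical point. By (ii), we can vary the second and third tangential derivatives of $V$ at $z_0$ freely, while keeping all the critical points and all the other Hessians fixed. A small variation gives (A2).

These conditions persist under small perturbations in $\mathcal Y$. Indeed, simple zeros of $F'$ move continuously, and those lying on the lateral or bottom sides stay there by reflection symmetry.

It remains to exclude tangent segments in $\Omega$. Fix a closed disc in $\Omega$, and let $\Lambda$ be the compact two-dimensional family of oriented lines meeting the concentric closed disc of half the radius. For $l\in\Lambda$ and $\eta\in\mathcal Y$, let $\Xi(l,\eta)\in\R^3$ list the derivatives of $V_{\chi+\eta}$ normal to $l$ at the midpoint and the endpoints of the chord cut out by $l$.

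By (iii), the affine map $\Xi(l,\cdot)$ is onto. By compactness, its linear part is onto on a finite-dimensional subspace $\mathcal Y_0$ independent of $l$. For any $\eta$, the zero set of $\Xi$ in $\Lambda\times(\eta+\mathcal Y_0)$ has codimension $3$, so its projection on $\eta+\mathcal Y_0$ is a null set. Hence the open set of those $\eta$ for which $\Xi(\cdot,\eta)$ has no zero is dense in $\mathcal Y$.

Every segment in $\Omega$ contains such a chord, for some disc with rational centre and radius. Baire's theorem gives an arbitrarily small $\eta$ for which (A3) holds.\qed

\subsection{Proof of Theorems~\ref{th:rect} and~\ref{th:shape}}

For $f\in L^2(R,\C^N)$, put $\mathcal U_Qf=(f/\sqrt{\det DQ})\circ Q^{-1}$. This defines a unitary map onto $L^2(\Omega,\C^N)$ which preserves Gram matrices. Let $D_{f,f'}(Q,\chi)=d(\mathcal U_Qf,\mathcal U_Qf')$, computed in the device $(Q,\chi)$.

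\begin{lemma}\label{l:usc}
Let $(Q_k,\chi_k)$ and $(Q,\chi)$ be devices. Assume that the $Q_k$ are uniformly bi-Lipschitz, that $Q_k\to Q$ and $\chi_k\to\chi$ uniformly, and that $DQ_k\to DQ$ almost everywhere. Then
\[
\limsup_kD_{f,f'}(Q_k,\chi_k)\leq D_{f,f'}(Q,\chi).
\]
\end{lemma}

\begin{proof}
When pulled back to $R$, the Dirichlet integrals and the $L^2$ products have uniformly elliptic coefficients which converge almost everywhere. The solutions of the corresponding variational problems therefore converge in $H^1(R)$. It follows that $\mathcal U_{Q_k}^{-1}\Delta\,\mathcal U_{Q_k}\to\mathcal U_Q^{-1}\Delta\,\mathcal U_Q$ in the strong resolvent sense. Using the maximum principle to replace $\chi_k$ by $\chi$, we also see that the pulled-back potentials converge in $L^2$ and are uniformly bounded. Hence kicks and flights, conjugated by $\mathcal U_{Q_k}$, converge strongly. Moreover $\mathcal U_{Q_k}\to\mathcal U_Q$ strongly, as maps into $L^2(\R^2)$.

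Take a chain in the limit device. At an arbitrarily small extra cost, each of its flights starts from a function in $\mathcal C_c^\infty(\Omega)$. For large $k$ this function belongs to $\mathcal C_c^\infty(Q_k(R))$, and the flight has the same cost in the $k$-th device. The same kicks and flights thus form a chain in that device, with additional jumps whose total cost tends to $0$.
\end{proof}

For each $N$, choose a countable dense subset of the set of pairs $(f,f')$ with equal Gram matrices. By Lemma~\ref{l:usc}, the countably many sets
\[
\mathcal O_{f,f',j}=\{(Q,\chi)\in\mathcal P:\ D_{f,f'}(Q,\chi)<1/j\},\qquad j\geq1,
\]
are open. Since $D_{f,f'}$ is $1$-Lipschitz in $f$ and in $f'$, every device in their intersection satisfies \eqref{eq:zero}. By Proposition~\ref{p:linear}, it remains to prove density.

For $Q=\mathrm{Id}$, smooth profiles are dense in $\mathcal C^1_0$ and give polygonal devices. By Proposition~\ref{p:dense} and Theorem~\ref{th:crit}, the profiles $\chi$ with $(\mathrm{Id},\chi)\in\mathcal O_{f,f',j}$ are dense. This proves Theorem~\ref{th:rect}.

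Now let $(Q,\chi)\in\mathcal P$, and let $\delta>0$ be small. The piecewise affine interpolant of $Q$ on a fine uniform triangulation of $R$ is $\delta$-close to $Q$ in $W^{1,\infty}$, and is therefore bi-Lipschitz. Its image is a polygon whose angles are close to $\pi$, except at the four corners. We move its boundary vertices slightly, so that no two consecutive sides are parallel and no angle equals $\pi/4$. We then rotate the lines carrying the sides slightly, so that their directions are rational multiples of $\pi$. Finally we apply Proposition~\ref{p:dense} to a smooth approximation of $\chi$. We obtain a polygonal device $(Q_*,\chi_*)$ which satisfies (A1)--(A3) and lies within $2\delta$ of $(Q,\chi)$ in $W^{1,\infty}$. By Theorem~\ref{th:crit}, $D_{f,f'}(Q_*,\chi_*)=0$.

Extend $Q_*-Q$ to $\R^2$ with $W^{1,\infty}$ norm $O(\delta)$, and extend $\chi_*-\chi$ as an odd $2\pi$-periodic function. With even mollifiers $\varrho_k$, set
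\[
Q_k=Q+(Q_*-Q)*\varrho_k,\qquad\chi_k=\chi+(\chi_*-\chi)*\varrho_k.
\]
These devices belong to $\mathcal P$ and lie within $O(\delta)$ of $(Q,\chi)$. They converge to $(Q_*,\chi_*)$ in the sense of Lemma~\ref{l:usc}, so they belong to $\mathcal O_{f,f',j}$ for large $k$. This proves Theorem~\ref{th:shape}.\qed

\section{Generalizations and an example}\label{s:gen}

\subsection{Unknown interactions and exchange terms}

The generic devices above satisfy the linear condition \eqref{eq:zero}, and the control given by Lemma~\ref{l:real} does not depend on the perturbation $B$. This yields the following statement.

\begin{corollary}
Consider a generic device as in Theorem~\ref{th:rect} or~\ref{th:shape}, or a device as in Theorem~\ref{th:crit}. Let $\Psi_0\in H^1_0$ and $\Psi_1\in L^2$ have the same Gram matrix, and let $b,\eps>0$. There is one piecewise constant control, of duration $\tau\leq\eps$, such that $\|\Psi(\tau)-\Psi_1\|<\eps$ for every $H^1_0$ solution of \eqref{eq:B} and all symmetric operators $B(t)$ with $\|B(t)\Phi\|\leq b\|\Phi\|_{L^4}$.
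\end{corollary}

Thus a single voltage signal performs the transfer for all coupling constants in a bounded interval, and for all time-dependent disturbances of the potential that are bounded in $L^4$. The corollary also covers the Hartree--Fock system. Indeed, the exchange operator $\phi\mapsto-\alpha\sum_j\psi_j\,\mathcal G(\overline{\psi_j}\phi)$ is symmetric, and by \eqref{eq:green} its norm from $L^4$ to $L^2$ is at most $C|\alpha|\,\|\Psi\|^2$.

\subsection{An explicit device}

\begin{corollary}
Let $Q=\mathrm{Id}$ and $\chi(s)=\sin s+b\sin2s$, with $|b|$ small enough in terms of $L$. The device is approximately controllable in arbitrary time if and only if $b\neq0$.
\end{corollary}

\begin{proof}
If $b=0$ and $U=0$, the flow preserves the states which are even under $x_1\mapsto\pi-x_1$. Let $b\neq0$. Then $V=\operatorname{Re}F(x_1+ix_2)$, where
\[
F(z)=a_1\sin z+a_2\sin2z,\qquad a_1=1/\cosh L,\qquad a_2=b/\cosh2L.
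\]
For small $b$, the only zero of $F'$ in $\overline R$ is a simple real zero $z_0$ near $\pi/2$. There $F(z_0)\neq0$ and $F'''(z_0)=3a_1\cos z_0$. The latter is nonzero, because $F'(\pi/2)=-2a_2\neq0$. This gives (A1) and (A2). Clearly $\partial_2V\not\equiv0$ on the gate.

Suppose that $\nabla V$ is tangent to a segment in $R$. By Schwarz reflection, the entire harmonic function $V$ is symmetric about the line carrying the segment. It is also $2\pi$-periodic in $x_1$ and even in $x_2$. If the line is not vertical, $V$ has a second independent period and is therefore constant, which is false. If the line is $\{x_1=s\}$, then $\cos s=\cos2s=0$, which is impossible. So (A3) holds, and Theorem~\ref{th:crit} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP} K. Beauchard, R. Carles and E. Pozzoli, \emph{Small-time approximate controllability of the logarithmic Schr\"odinger equation}, arXiv:2510.14461.

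\bibitem{BCT} K. Beauchard, J.-M. Coron and H. Teismann, \emph{Minimal time for the bilinear control of Schr\"odinger equations}, arXiv:1401.6828.

\bibitem{BL} K. Beauchard and C. Laurent, \emph{Local exact controllability of the 2D-Schr\"odinger-Poisson system}, J. \'Ec. polytech. Math. 4 (2017), 287--336.

\bibitem{BP1} K. Beauchard and E. Pozzoli, \emph{Examples of small-time controllable Schr\"odinger equations}, arXiv:2407.05698.

\bibitem{BP2} K. Beauchard and E. Pozzoli, \emph{Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms}, arXiv:2410.02383.

\bibitem{BP3} K. Beauchard and E. Pozzoli, \emph{Small-time controllability of affine systems and quadratic Lie brackets}, arXiv:2611.02293.

\bibitem{BJKS} B. Bonnard, V. Jurdjevic, I. Kupka and G. Sallet, \emph{Transitivity of families of invariant vector fields on the semidirect products of Lie groups}, Trans. Amer. Math. Soc. 271 (1982), 525--535.

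\bibitem{BCCS} U. Boscain, M. Caponigro, T. Chambrion and M. Sigalotti, \emph{A weak spectral condition for the controllability of the bilinear Schr\"odinger equation with application to the control of a rotating planar molecule}, Comm. Math. Phys. 311 (2012), 423--455.

\bibitem{BCC} N. Boussa\"id, M. Caponigro and T. Chambrion, \emph{Small time reachable set of bilinear quantum systems}, Proc. 51st IEEE Conference on Decision and Control, 2012.

\bibitem{CS} E. D. Courant and H. S. Snyder, \emph{Theory of the alternating-gradient synchrotron}, Ann. Physics 3 (1958), 1--48.

\bibitem{Folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{GPRR} P. T. Grochowski, H. Pichler, C. A. Regal and O. Romero-Isart, \emph{Quantum control of continuous systems via nonharmonic potential modulation}, arXiv:2311.16819.

\bibitem{LB} S. Lloyd and S. L. Braunstein, \emph{Quantum computation over continuous variables}, Phys. Rev. Lett. 82 (1999), 1784--1787.

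\bibitem{MT} H. Masur and S. Tabachnikov, \emph{Rational billiards and flat structures}, in Handbook of Dynamical Systems, Vol.~1A, North-Holland, 2002, 1015--1089.

\bibitem{MPS} F. M\'ehats, Y. Privat and M. Sigalotti, \emph{On the controllability of quantum transport in an electronic nanostructure}, arXiv:1310.0195.

\bibitem{N1} V. Nersesyan, \emph{Approximate controllability in Sobolev spaces of periodic nonlinear Schr\"odinger equations with bilinear controls}, arXiv:2611.29569.

\bibitem{N2} V. Nersesyan, \emph{Small-time global exact controllability of nonlinear Schr\"odinger equations on the circle with bilinear controls}, arXiv:2611.29575.

\bibitem{DN} A. Duca and V. Nersesyan, \emph{Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 27 (2025).

\bibitem{Parada} H. Parada, \emph{Small-time approximate controllability of bilinear Schr\"odinger equations on compact normal homogeneous spaces}, arXiv:2610.29940.

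\bibitem{Paul} W. Paul, \emph{Electromagnetic traps for charged and neutral particles}, Rev. Mod. Phys. 62 (1990), 531--540.

\bibitem{ZK} A. N. Zemlyakov and A. B. Katok, \emph{Topological transitivity of billiards in polygons}, Math. Notes 18 (1975), 760--764.

\end{thebibliography}

\end{document}
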